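# Sublinear semigroups with non-local generators: representation and uniqueness without Lipschitz conditions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Criens and Niemann showed that a jointly continuous sublinear semigroup with a globally Lipschitz non-local Hamilton–Jacobi–Bellman generator is determined by that generator and has a stochastic representation. We show that joint continuity is automatic and that a stochastic representation exists for merely continuous coefficients. We identify both extremal viscosity solutions, which gives a necessary and sufficient condition for the comparison principle. We then prove that pathwise uniqueness implies comparison, so that the uniqueness theorem extends to local Osgood and Yamada–Watanabe coefficients. Finally, we construct a continuous, symmetric, uniformly elliptic stable-like kernel that generates two different Feller semigroups. This answers a question of Bass and Tang.

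## 1. Setting and known results

For a Lévy triplet $\theta=(b,a,\nu)$ on $\mathbb R^d$, put $\|\theta\|=|b|+\operatorname{tr}a+\int(|z|^2\wedge1)\,\nu(dz)$ and
$$L_\theta\phi(x)=b\cdot\nabla\phi(x)+\tfrac12\operatorname{tr}(a\nabla^2\phi(x))+\int\big[\phi(x+z)-\phi(x)-1_{|z|\le1}\,z\cdot\nabla\phi(x)\big]\nu(dz).$$
Let $F$ be any nonempty set, and let $\theta_f(x)=(b_f(x),a_f(x),\nu_f(x,\cdot))$ be triplets indexed by $f\in F$ and $x\in\mathbb R^d$. Define
$$L_f\phi(x)=L_{\theta_f(x)}\phi(x),\qquad G\phi=\sup_{f\in F}L_f\phi .$$
Let $\mathcal R(x)$ be the set of laws, on Skorokhod space, of semimartingales with $X_0=x$ whose differential characteristics lie in $\{\theta_f(X_t):f\in F\}$, $dt\otimes P$-a.e. Put
$$S_t\psi(x)=\sup_{P\in\mathcal R(x)}E^P\psi(X_t).$$

A **$G$-semigroup** is a semigroup $(T_t)_{t\ge0}$ of monotone maps $C_b\to C_b$ such that $T_0=\mathrm{id}$, $T_t0=0$, $T_t(\psi+a)=T_t\psi+a$ for $a\in\mathbb R$, and
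$$\lim_{t\downarrow0}t^{-1}\big(T_t\phi(x)-\phi(x)\big)=G\phi(x)\qquad(\phi\in C_c^\infty,\ x\in\mathbb R^d).$$
It is *jointly continuous* if $(t,x)\mapsto T_t\psi(x)$ is continuous for every $\psi\in C_b$. The sublinear Markovian semigroups with generator $G$ in [CN] are exactly the sublinear $G$-semigroups.

Let $H=[0,\infty)\times\mathbb R^d$. A **subsolution** is a bounded upper semicontinuous (usc) function $u$ on $H$ with the following property. If $\phi\in C_b^\infty(\mathbb R^{1+d})$ and $u-\phi$ attains its maximum over $H$ at a point with $t>0$, then $\partial_t\phi\le G\phi$ there. Supersolutions are lower semicontinuous (lsc) and defined symmetrically. **Comparison holds** if $u(0,\cdot)\le v(0,\cdot)$ implies $u\le v$ for all subsolutions $u$ and supersolutions $v$.

The best previous results known to me are the following.

* Criens and Niemann [CN, Theorems 3.7 and 3.14] prove that $S$ is the only jointly continuous sublinear $G$-semigroup. Their Condition 3.5 requires globally Lipschitz SDE coefficients and uniform integrability of the small jumps. It also requires that the symbols $\mathfrak q_f$ satisfy
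$$\varepsilon(r):=\sup_f\sup_{|x|\le r}\sup_{|\xi|\le1/r}|\mathfrak q_f(x,\xi)|\to0\quad(r\to\infty),\tag{1}$$
which excludes even a linear drift. Earlier results are in [K, CN2].
* Park, Criens and Park [PCP] treat *local* operators without assuming uniqueness. They identify the greatest semigroup with the greatest subsolution and represent all semigroups below it. They leave non-local generators for future work. Abstract path-space representations are in [CK].
* Non-local comparison principles based on couplings are proved in [GMS] and, with a Lyapunov function, in [DFKN]. They require quantitative estimates of Lipschitz type for the coupling. Costantini and Kurtz [CoK] show that comparison implies uniqueness for linear martingale problems.
* Bass and Tang [BT] prove uniqueness for the martingale problem with jump kernel $A(x,z)|z|^{-d-\alpha}$, where $A$ is bounded above and below. They assume that $A(x,z)(1+\log^+(1/|z|))^{1+\eta}$ is continuous in $x$, uniformly for bounded $z$. They ask whether the logarithm can be removed.

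## 2. Results

We use three assumptions.

* **(A1)** $\sup_{f,\,|x|\le R}\|\theta_f(x)\|<\infty$ for all $R$, and $G\phi$ is bounded for $\phi\in C_c^\infty$.
* **(A2)** There are $c\ge0$ and a smooth $V\ge1$, tending to infinity at infinity, with $L_fV\le cV$ for all $f$.
* **(A3)** Each $\theta_f$ is Borel, and $L_f\phi$ and $G\phi$ are continuous for $\phi\in C_c^\infty$.

Let $\mathcal R_f(x)$ be the set of solutions of the martingale problem for $(L_f,C_c^\infty)$ started at $x$. Let $\overline{\mathcal R}(x)$ be the set of *relaxed solutions*. These are the laws with $X_0=x$ under which
$$\phi(X_t)-\int_0^t(G\phi)^*(X_s)\,ds$$
is a supermartingale for every $\phi\in C_c^\infty$. The star denotes the usc envelope and is redundant under (A3).

Under (A1)–(A3), [JS, Theorem II.2.42] and localization give $\mathcal R_f(x)\subset\mathcal R(x)\subset\overline{\mathcal R}(x)$. Define
$$\overline S_t\psi(x)=\sup_{P\in\overline{\mathcal R}(x)}E^P\psi(X_t),\qquad Q^f_t\psi(x)=\inf_{P\in\mathcal R_f(x)}E^P\psi(X_t),\qquad J_t=\sup_fQ_t^f .$$
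We also need a lower version of Nisio's envelope:
$$\underline S_t\psi=\sup\{J_{t_1}\cdots J_{t_n}\psi:\ n\ge1,\ t_i\ge0,\ t_1+\dots+t_n=t\}.$$

**Theorem 1.** *Assume (A1)–(A3) and let $\psi\in C_b$.*

**(a)** *$\overline S\psi$ is the greatest subsolution with initial value at most $\psi$, and $\underline S\psi$ is the least supersolution with initial value at least $\psi$. Moreover $\underline S\le S\le\overline S$.*

**(b)** *Every convex $G$-semigroup is jointly continuous. Every jointly continuous $G$-semigroup $T$ satisfies $\underline S\le T\le\overline S$.*

**(c)** *Every sublinear $G$-semigroup has the representation*
$$T_t\psi(x)=\max_{P\in\mathcal R^T(x)}E^P\psi(X_t).$$
*Here $\mathcal R^T(x)$ consists of those $P\in\overline{\mathcal R}(x)$ with $E^P[\varphi(X_{s+r})\mid\mathcal F_s]\le T_r\varphi(X_s)$ for all $r,s\ge0$ and $\varphi\in C_b$.*

**(d)** *Comparison holds if and only if $\underline S=\overline S$ on $C_b$. In that case $S$ is a jointly continuous sublinear $G$-semigroup, and it is the only $G$-semigroup that is convex or jointly continuous.*

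If $F$ is a singleton, (d) says that comparison is *equivalent* to well-posedness of the martingale problem.

Write $(\phi\oplus\varphi)(x,y)=\phi(x)+\varphi(y)$. A **coupling** is a family of triplets $\hat\theta_f(x,y)$ on $\mathbb R^{2d}$ whose operators satisfy
$$\hat L_f(\phi\oplus\varphi)=L_f\phi\oplus L_f\varphi\qquad(\phi,\varphi\in C_b^\infty).$$
No regularity in $(x,y)$ is required. The coupling has **pathwise uniqueness** if $X=Y$ a.s. under every relaxed solution $(X,Y)$ for $\hat G=\sup_f\hat L_f$ that starts on the diagonal.

**Theorem 2.** *Assume (A1)–(A3). If some coupling has pathwise uniqueness, then comparison holds.*

For explicit conditions, suppose that
$$L_f\phi=\beta_f\cdot\nabla\phi+\tfrac12\operatorname{tr}(\sigma_f\sigma_f^\top\nabla^2\phi)+\int_Z\big[\phi(x+k_f(x,z))-\phi(x)-1_{Z_0}(z)\,k_f(x,z)\cdot\nabla\phi(x)\big]m_f(dz).\tag{2}$$
Here $Z=Z_0\sqcup Z_1$, $\bar m:=\sup_fm_f(Z_1)<\infty$, and $\int_{Z_0}|k_f|^2\wedge|k_f|\,dm_f<\infty$ for each $(f,x)$. Write $r=|x-y|$ and $\Delta\beta=\beta_f(x)-\beta_f(y)$, and define $\Delta\sigma,\Delta k$ likewise. Matrices carry the Hilbert–Schmidt norm.

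**Corollary 3.** *Assume (A1)–(A3) and (2). Suppose that for every $R$ there are a modulus of continuity $\omega$, a constant $C_R$, and a nondecreasing $\rho:(0,\infty)\to(0,\infty)$ with $\int_0^1ds/\rho(s)=\infty$, with the following properties for all $f$ and all distinct $x,y\in B_R$. We have $\int_{Z_1}(|\Delta k|\wedge1)\,dm_f\le\omega(r)$, and one of these two conditions holds throughout:*

* **(O)** $\displaystyle\big((x-y)\cdot\Delta\beta+\tfrac12|\Delta\sigma|^2\big)^++\int_{Z_0}|\Delta k|^2\wedge(r|\Delta k|)\,dm_f\le r\rho(r)$.
* **(YW)** $d=1$, $\ (x-y)\Delta\beta\le r\rho(r)$, $\ (x-y)(x-y+\Delta k)\ge0$ *on $Z_0$, and* $\displaystyle|\Delta\sigma|^2+\int_{Z_0}|\Delta k|^2\wedge|\Delta k|\,dm_f\le C_Rr$.

*Then comparison holds, and $S$ is the only $G$-semigroup that is convex or jointly continuous.*

Corollary 3 contains the main theorem of [CN]; see Section 6.3. It also covers, for example, the uncertain stable branching generator
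$$G\phi=\sup\Big\{(b_0+b_1x)\phi'+ax^+\phi''+(2-\alpha)x^+\!\int_0^\infty[\phi(x+z)-\phi(x)-z\phi'(x)]\frac{dz}{z^{1+\alpha}}\Big\}.$$
The supremum is over $\alpha\in[3/2,2)$ and a bounded set of $(b_0,b_1,a)$ with $a\ge0$. To apply (YW), take $k(x,(z,u))=z1_{0<u\le x}$ with Lebesgue measure in $u$, $Z_1=\emptyset$ and $V=\sqrt{1+x^2}$. This example violates all three requirements of [CN] listed above.

Some uniqueness hypothesis is needed even for linear, uniformly elliptic operators.

**Theorem 4.** *Let $d\ge1$, $\alpha\in(0,2)$ and $\epsilon>0$. There is a uniformly continuous $\kappa:\mathbb R^d\times[0,\infty)\to[1-\epsilon,1+\epsilon]\cap[\frac12,2]$, with $\kappa(x,0)=1$, such that*
$$L^\kappa\phi(x)=\frac{c_{d,\alpha}}2\int\big[\phi(x+z)+\phi(x-z)-2\phi(x)\big]\frac{\kappa(x,|z|)}{|z|^{d+\alpha}}\,dz$$
*is the generator on $C_c^\infty$ of two different conservative linear Feller semigroups. The martingale problem for $L^\kappa$ has more than one solution from every starting point.*

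Here $c_{d,\alpha}$ is chosen so that $L^1=-(-\Delta)^{\alpha/2}$. The operator $L^\kappa$ satisfies (A1)–(A3) with $V=(1+|x|^2)^{\alpha/4}$. Thus the question of [BT] has a negative answer, and the Stroock–Varadhan theorem for continuous coefficients fails for stable-like operators.

**What is new.** The statements about $\overline S$ and part (c) of Theorem 1 extend results of [PCP] to non-local operators. To my knowledge, the formula for the least supersolution, the automatic continuity, the criterion in (d), Theorem 2, Corollary 3 in this generality, and Theorem 4 are new. The criterion in (d) characterizes comparison. I do not claim that it is necessary for uniqueness among semigroups on $C_b$.

## 3. Preliminaries

This section uses only (A1) and (A2).

Put $\mathcal D=C_c^\infty+\mathbb R$ and $q(z)=|z|^2/(1+|z|^2)$. Fix $\chi\in C_c^\infty(B_2)$ with $0\le\chi\le1$ and $\chi=1$ on $B_1$, and let $\chi_R=\chi(\cdot/R)$. For functions, $\|\cdot\|$ is the supremum norm.

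The operators $L_\theta$ satisfy the maximum principle and the bounds
$$|L_\theta\phi|\le C\|\theta\|\|\phi\|_{C^2},\qquad|L_\theta\phi(x)-L_\theta\phi(y)|\le C\|\theta\|\|\phi\|_{C^3}(|x-y|\wedge1).\tag{3}$$
For smooth concave $\Gamma$ they also satisfy
$$L_\theta(\Gamma\circ\phi)\le\Gamma'(\phi)L_\theta\phi.\tag{4}$$
By (A1) and (A2), $\sup_f\int_{|z|>1}V(x+z)\,\nu_f(x,dz)<\infty$. Hence, for each $x$,
$$\sup_f\nu_f(x,\{|z|>R\})\to0\qquad(R\to\infty).\tag{5}$$

Fix a smooth concave $\Gamma$ with $\Gamma(0)=0$, $0\le\Gamma'\le1$ and $\Gamma=1$ on $[2,\infty)$. Put $\eta_n=\Gamma(n^{-1}\log V)\in\mathcal D$. Then $0\le\eta_n\le1$, and $\eta_n=1$ outside a compact set. Using (4), we have
$$\eta_n\to0\ \text{locally uniformly},\qquad G\eta_n\le c/n.\tag{6}$$

We use two standard selection facts.

* **(S1)** A supremum of lsc functions on $\mathbb R^d$ equals the supremum of a countable subfamily (Lindelöf). If it is finite, approximate maximizers can therefore be chosen Borel and countably valued.
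* **(S2)** Suppose a correspondence from $\mathbb R^d$ to a Polish space has nonempty values and has compact graph over each compact set. Then every usc function on its graph has a Borel selection of maximizers [BS, Proposition 7.33].

**Lemma 5.** *Fix $x$. Let $\Lambda_h:C_b\to\mathbb R$, $h>0$, be monotone and commute with adding constants. Suppose $\Lambda_h\phi=\phi(x)+hG\phi(x)+o(h)$ for $\phi\in C_c^\infty$. Then $\Lambda_h\psi\to\psi(x)$ for $\psi\in C_b$, and for $\phi\in C_b^\infty(\mathbb R^{1+d})$,*
$$\Lambda_h\big(\phi(t-h,\cdot)\big)=\phi(t,x)+h\,(G\phi-\partial_t\phi)(t,x)+o(h).$$

*Proof.* A function $\phi\in C_b^\infty(\mathbb R^d)$ lies between the functions $\chi_R\phi\pm\|\phi\|(1-\chi_R)\in\mathcal D$. By (5), the assumed expansion therefore extends to $C_b^\infty(\mathbb R^d)$. For each $\epsilon>0$ we have $|\psi(y)-\psi(x)|\le\epsilon+C_\epsilon q(y-x)$ and
$$|\phi(t-h,y)-\phi(t,y)+h\partial_t\phi(t,x)|\le Ch^2+Ch(|y-x|\wedge1)\le C_\epsilon h^2+\epsilon q(y-x).$$
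Both claims follow by monotonicity, letting $h\to0$ and then $\epsilon\to0$. ∎

Call $(\phi,g)\in\mathcal D^2$ a *test pair* if $g\ge G\phi$ everywhere and $g\ge0$ outside a compact set. The function $(G\phi)^*$ is a bounded pointwise limit of such $g$. Hence a law is a relaxed solution exactly when $\phi(X_t)-\int_0^tg(X_s)ds$ is a supermartingale for every test pair.

**Lemma 6.** *Let $X^n$ be càdlàg adapted processes with $X^n_0=x_n\to x$. Suppose that for every test pair and all large $n$,*
$$\phi(X^n_t)-\int_0^t\big(g(X^n_s)+e^n_s\big)ds$$
*is a supermartingale, where $e^n\ge0$ may depend on the pair and $E\int_0^te^n_sds\to0$ for all $t$. Then a subsequence converges in law to some $P\in\overline{\mathcal R}(x)$. Along it, $X^n_{t_n}\Rightarrow X_t$ whenever $t_n\to t$.*

*Proof.* Optional stopping with the pair $(\eta_m,c/m)$ gives
$$\limsup_nP\Big(\sup_{s\le t}\eta_m(X^n_s)>\tfrac12\Big)\le2\eta_m(x)+2ct/m .$$
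This is compact containment. Next use $\pm\phi$ with constant $g$. For uniformly bounded stopping times $\tau$ and $\delta\le1$, we get
$$E\big|E[\phi(X^n_{\tau+\delta})-\phi(X^n_\tau)\mid\mathcal F_\tau]\big|\le C_\phi\delta+o(1).\tag{7}$$
Applying (7) to $\phi$ and $\phi^2$ gives $E(\phi(X^n_{\tau+\delta})-\phi(X^n_\tau))^2\le C\delta+o(1)$. By Aldous's criterion, $\phi(X^n)$ is tight for each $\phi\in\mathcal D$. Together with compact containment, this makes $X^n$ tight [EK, Theorem 3.9.1].

The supermartingale inequalities pass to a weak limit at times that are not fixed discontinuities of the limit. They extend to all times by right continuity. Finally, $E\phi(X^n_s)\to E^P\phi(X_s)$ for a dense set of $s$. By (7) and right continuity, $E\phi(X^n_{t_n})\to E^P\phi(X_t)$ for all $\phi\in\mathcal D$. ∎

In particular, $\overline{\mathcal R}$ has compact graph over compact sets, and on relaxed solutions the law of $X_t$ depends continuously on $(t,P)$. Nonemptiness is proved in the next lemma. It follows that, for bounded usc functions,
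$$\overline S\psi\text{ is jointly usc},\qquad\psi_k\downarrow\psi\ \Longrightarrow\ \overline S_t\psi_k\downarrow\overline S_t\psi.\tag{8}$$

The next lemma is a duality statement in the spirit of [FV]. Its proof uses Krylov's method of shaking the coefficients [Kr].

**Lemma 7.** *The sets $\overline{\mathcal R}(x)$ are nonempty. Let $\psi$ be bounded and usc, let $(t_0,x_0)\in H$, and let $\delta,M>0$. There is $w\in C_b^\infty(\mathbb R^{1+d})$ such that*
$$\partial_tw\ge Gw\ \text{ on }H,\qquad w(0,\cdot)\ge\psi,\qquad w(t_0,x_0)\le\overline S_{t_0}\psi(x_0)+\delta,$$
*and $w\ge M$ on $H$ outside a compact set.*

*Proof.* By (8) and mollification, it suffices to treat $\psi\in C_b^\infty$.

*Step 1: a discrete scheme.* Fix $n$ and $\epsilon,h>0$. Let $\theta^n_f(y)=\theta_f(y)$ for $|y|\le n$, and let it be the zero triplet otherwise. Let $K_n\ge1$ bound the norms of these triplets. Write $p^\theta_t$ for the convolution semigroup generated by $L_\theta$, and put
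$$I\varphi(x)=\sup\big\{p_h^{\theta^n_f(y)}\varphi(x):\ f\in F,\ |y-x|<\epsilon\big\}.$$
The operator $I$ preserves bounded lsc functions, and (S1) applies to this supremum. Define
$$v(t,\cdot)=I^{\lfloor t^+/h\rfloor}\psi,\qquad w_n(t,x)=\iint v(t+s,x+y)\,\varrho_\epsilon(s,y)\,ds\,dy,$$
where $\varrho_\epsilon$ is a smooth probability density supported in $(0,\epsilon)\times B_\epsilon$.

Let $t\ge0$ and $|x|\le n$. The triplet $\theta_f(x)$ is admissible for $I$ at every point of $B_\epsilon(x)$. Therefore
$$w_n(t+h,x)\ge p_h^{\theta_f(x)}w_n(t,\cdot)(x).$$
The derivatives of $w_n$ are bounded independently of $h$. Taylor expansion gives $\partial_tw_n\ge Gw_n-C_{n,\epsilon}h$ at these points. Also $I\psi\ge\psi-C_nh$, so $w_n(0,\cdot)\ge\psi-C_n\epsilon$.

Choose $\epsilon$ and then $h$, depending on $n$, so that both errors are at most $1/n$ and $K_n(\epsilon+\sqrt{K_nh})\le1/n$.

*Step 2: passage to the limit.* Since $w_n$ is an average of $v$, there are $(t_n,x_n)\to(t_0,x_0)$ with $v(t_n,x_n)\ge w_n(t_0,x_0)$.

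Construct $X^n$ starting at $x_n$ as follows. On each interval $[kh,(k+1)h]$, run a Lévy process with triplet $\theta^n_f(Y)$, where $(f,Y)$ is selected at time $kh$ and $|Y-X^n_{kh}|<\epsilon$. Using approximate maximizers for $I$, we can arrange that
$$E\psi(X^n_{h\lfloor t_n/h\rfloor})\ge v(t_n,x_n)-1/n.$$
Let $Y_s$ and $\theta_s$ be the point and triplet in use at time $s$. Then $E(|X^n_s-Y_s|\wedge1)\le\epsilon+C\sqrt{K_nh}$.

For a test pair and large $n$ we have $L_{\theta_s}\phi(Y_s)\le g(Y_s)$, because $g\ge0$ outside $B_n$. By (3),
$$L_{\theta_s}\phi(X^n_s)\le g(X^n_s)+CK_n(|X^n_s-Y_s|\wedge1).$$
Lemma 6 applies. It gives $\overline{\mathcal R}(x_0)\neq\emptyset$ and $\limsup_nw_n(t_0,x_0)\le\overline S_{t_0}\psi(x_0)$.

*Step 3: globalization.* We may assume $M\ge\|\psi\|$. Put $A=M+\|\psi\|+1$ and
$$\tilde w=w_n+A\eta_m+\frac{(Ac+1)t+1}{m}.$$
Choose $m$ and then $n\ge m$ so large that $\eta_m=1$ outside $B_n$ and $\tilde w(t_0,x_0)\le\overline S_{t_0}\psi(x_0)+\delta$.

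Then $\tilde w(0,\cdot)\ge\psi$, and $\partial_t\tilde w\ge G\tilde w$ on $[0,\infty)\times\overline B_n$. Moreover, on $H$ we have $\tilde w\ge M+1$ if $|x|>n$ or $t$ is large.

Compose $\tilde w$ with a smooth concave nondecreasing function that is the identity on $(-\infty,M]$ and constant on $[M+1,\infty)$. By (4), the result satisfies all the required inequalities on $H$. Multiplying by a cutoff in negative time makes it an element of $C_b^\infty$. ∎

## 4. The extremal solutions: proof of Theorem 1(a)

From now on we also assume (A3).

**Subsolutions lie below $\overline S$.** Let $u$ be a subsolution. Apply Lemma 7 with $\psi=u(0,\cdot)$ and $M>\|u\|$. If $u-w-\delta\arctan t$ were positive somewhere, it would attain its maximum at a point with $t>0$. There we would have $\partial_tw+\delta/(1+t^2)\le Gw$, a contradiction. Letting $\delta\to0$ gives $u(t,\cdot)\le\overline S_tu(0,\cdot)$.

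Time shifts of subsolutions are subsolutions. Indeed, one can add to the test function a function of time that is large on the omitted interval and zero near the contact point. Hence
$$u(s+t,\cdot)\le\overline S_tu(s,\cdot).\tag{9}$$

**$\overline S\psi$ is a subsolution.** For $\phi,\phi'$ supported in $B_R$ we have $\|G\phi-G\phi'\|\le C_R\|\phi-\phi'\|_{C^2}$. Inside $B_{2R}$ this is (3). Outside, use $|L_f(\phi-\phi')|\le\|\phi-\phi'\|\,G\chi_R$.

So relaxed solutions are determined by countably many supermartingale inequalities. Consequently, under $P\in\overline{\mathcal R}(x)$, the conditional law of $X_{h+\cdot}$ given $\mathcal F_h$ lies in $\overline{\mathcal R}(X_h)$ a.s. Conversely, continuing $P$ at time $h$ with a Borel selection from $\overline{\mathcal R}$ gives a relaxed solution. With (S2), this proves $\overline S_{h+t}=\overline S_h\overline S_t$ on bounded usc functions.

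For $\phi\in C_c^\infty$, (8) gives
$$\overline S_h\phi(x)-\phi(x)\le\int_0^h\overline S_s(G\phi)(x)\,ds\le hG\phi(x)+o(h).$$
Each $\mathcal R_f(x)$ is nonempty, by Lemma 7 for the singleton $\{f\}$. Its elements satisfy $E\phi(X_h)=\phi(x)+hL_f\phi(x)+o(h)$. Therefore $\overline S$ has pointwise generator $G$ on $C_c^\infty$.

If $\phi$ touches $\overline S\psi$ from above at $(t,x)$ with $t>0$, then $\phi(t,x)\le\overline S_h(\phi(t-h,\cdot))(x)$. Lemma 5 gives the subsolution inequality.

**Supersolutions lie above $\underline S$.** For the singleton $\{f\}$, the upper semigroup is $\psi\mapsto-Q^f_t(-\psi)$. By what we have proved, $Q^f$ is a semigroup on bounded lsc functions. It is continuous along bounded increasing sequences and has generator $L_f$.

If $v$ is a supersolution for $G$, then $-v$ is a subsolution for each $L_f$. By (9),
$$v(s+t,\cdot)\ge Q^f_tv(s,\cdot).\tag{10}$$
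Taking the supremum over $f$ and iterating gives $v(t,\cdot)\ge\underline S_tv(0,\cdot)$.

**$\underline S\psi$ is a supersolution.** If $\varphi(r,x)$ is bounded and jointly lsc, then $Q^f_t(\varphi(r,\cdot))(x)$ is lsc in $(r,t,x)$ by Lemma 6. Write partitions as $t_i=\tau_it$ with $\sum\tau_i=1$. Induction on their length shows that $\underline S\psi$ is jointly lsc.

Since $J_{s+t}\le J_sJ_t$, the family defining $\underline S_t\psi$ is directed upwards. By (S1), $\underline S_t\psi$ is the limit of an increasing sequence from this family. Hence
$$Q^f_h\underline S_t\psi\le\underline S_{t+h}\psi.$$
Apply Lemma 5 to $Q_h^f$. At a point of contact from below we get $\partial_t\phi\ge L_f\phi$ for every $f$, as required.

**The inequalities $\underline S\le S\le\overline S$.** The second is clear. For the first, fix a partition $(t_1,\dots,t_n)$. At the start of each interval use (S1) to select an approximately optimal $f$ for the corresponding $J_{t_i}$, and follow a Borel selection from $\mathcal R_f$. The concatenated law belongs to $\mathcal R(x)$. Its payoff is at least $J_{t_1}\cdots J_{t_n}\psi(x)$ minus an arbitrarily small error. ∎

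## 5. Semigroups: proof of Theorem 1(b)–(d)

### 5.1 Part (b)

A $G$-semigroup consists of contractions in the supremum norm. If an orbit $T\psi$ is jointly continuous, Lemma 5 and the semigroup property make it both a subsolution and a supersolution. By part (a),
$$\underline S\psi\le T\psi\le\overline S\psi\qquad\text{whenever }T\psi\text{ is jointly continuous}.\tag{11}$$
Now let $T$ be convex, with no assumption on its regularity in time. Put $u(t,x)=T_t\psi(x)$.

*Step 1: measurability.* Fix $x_0$ and $C>2\|\psi\|$, and put $\phi_k=C(1-\chi(k(\cdot-x_0)))$. The maximum
$$M_k(t)=\max_x\big(u(t,x)-\phi_k(x)\big)$$
is attained at some point $x_t$. From $u(t-h,\cdot)\le\phi_k+M_k(t-h)$ we get
$$M_k(t)\le M_k(t-h)+T_h\phi_k(x_t)-\phi_k(x_t).$$
So $M_k$ is lsc from the left. Each set $\{t>0:M_k(t)>a\}$ is then a union of nondegenerate intervals, and hence Borel. Since $M_k(t)\to u(t,x_0)$, the function $u(\cdot,x_0)$ is Borel. Thus $t\mapsto u(t,\cdot)|_K$ is Borel into $C(K)$ for every compact $K$.

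*Step 2: time averages are supersolutions.* Let $\varrho\in C_c^\infty(0,\infty)$ be a probability density, and put
$$w(t,x)=\int\varrho(s)u(t+s,x)\,ds.$$
This function is continuous in $x$ and uniformly Lipschitz in $t$. Let $\phi\le w$ be a test function with equality at $(t,x)$, and let $0<h<t$. The functional
$$\Lambda(g)=T_h\big(\chi_Rg-\|\psi\|(1-\chi_R)\big)(x)$$
is monotone, convex and continuous on $C(\overline B_{2R})$. Jensen's inequality for Bochner integrals gives
$$\Lambda(\phi(t-h,\cdot))\le\int\varrho(s)\Lambda(u(t-h+s,\cdot))\,ds\le\int\varrho(s)u(t+s,x)\,ds=\phi(t,x).$$
Apply Lemma 5 to $\chi_R\phi-\|\psi\|(1-\chi_R)$, and then let $R\to\infty$ using (5). We obtain $G\phi\le\partial_t\phi$ at $(t,x)$.

*Step 3: a uniform lower bound.* Let $\psi=\phi\in\mathcal D$. Take densities $\varrho_n$ supported in $(0,1/n)$, with corresponding averages $w_n$.

By Lemma 5, $w_n(0,\cdot)\to\phi$ boundedly and pointwise, and therefore weakly in every $C(K)$. By Mazur's lemma we may replace $\varrho_n$ by a convex combination of the $\varrho_k$, $k\ge n$, so that the convergence is locally uniform.

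Fix $f$ and put $C_\phi=\|L_f\phi\|$. By (10) and tightness,
$$w_n(t,x)\ge Q^f_tw_n(0,\cdot)(x)\longrightarrow Q^f_t\phi(x)\ge\phi(x)-C_\phi t.$$
For each $x$ we have $w_n(\cdot,x)\to u(\cdot,x)$ in $L^1_{\rm loc}$. Using rational $x$ and continuity in $x$, we find that for a.e. $t$,
$$T_t\phi\ge\phi-C_\phi t\quad\text{on }\mathbb R^d.\tag{12}$$
The set of such $t$ is closed under addition and has full measure. Hence (12) holds for every $t$.

*Step 4: continuity.* Suppose that $\phi\in\mathcal D$ equals its maximum outside a compact set $K$. By (12), $T_t\phi+C_\phi t$ decreases to $\phi$ as $t\downarrow0$. By Dini's theorem the convergence is uniform on $K$. Outside $K$ we have $\phi-C_\phi t\le T_t\phi\le\phi$.

Thus $\|T_t\phi-\phi\|\to0$, and by contractivity the orbit of $\phi$ is jointly continuous. In particular, (11) and (6) give
$$T_t(A\eta_n)\le A(\eta_n+ct/n)\qquad(A\ge0).$$
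Suppose $\psi_1\le\psi_2+A\eta_n$. Write the right side as $(1-\lambda)\psi_2+\lambda(\psi_2+A\eta_n/\lambda)$, use convexity, and let $\lambda\downarrow0$. This gives
$$T_t\psi_1\le T_t\psi_2+A(\eta_n+ct/n).$$
Any $\psi\in C_b$ admits functions $\phi_n$ of the above type with $|\psi-\phi_n|\le1/n+2\|\psi\|\eta_n$. Hence $T\phi_n\to T\psi$ locally uniformly on $H$, and $T\psi$ is jointly continuous. ∎

### 5.2 Part (c)

By (b), $T\le\overline S$. Let $\mathcal M_h(y)$ be the set of linear functionals on $C_b$ dominated by $T_h(\cdot)(y)$. They are positive and normalized. Since $\overline S_h(1-\chi_R)\to0$ locally uniformly, they are probability measures, and $\mathcal M_h$ has compact graph over compact sets.

Fix $t>0$ and put $h=t/n$. By Hahn–Banach and (S2), there is a Markov chain $(Z_k)$ with $Z_0=x$, transition laws in $\mathcal M_h(Z_k)$, and
$$E\psi(Z_n)=T_t\psi(x).$$
Let $N$ be an independent Poisson process of rate $1/h$, and put $X^n_s=Z_{N_s}$. For a test pair,
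$$h^{-1}(T_h\phi-\phi)\le h^{-1}(\overline S_h\phi-\phi)\le g+h\|Gg\|.$$
Lemma 6 therefore gives a limit law $P\in\overline{\mathcal R}(x)$.

For $\phi\in\mathcal D$ we have $|E\phi(Z_k)-E\phi(Z_n)|\le C_\phi h|k-n|$, and $hE|N_t-n|\to0$. So $Z_n\Rightarrow X_t$, and $E^P\psi(X_t)=T_t\psi(x)$.

Finally, for $\varphi\in C_b$,
$$E[\varphi(X^n_{s+r})\mid\mathcal F^n_s]\le E[T_{hN_r}\varphi(y)]\big|_{y=X^n_s}.$$
By joint continuity, $E[T_{hN_r}\varphi(y)]\to T_r\varphi(y)$ locally uniformly. Passing to the limit as in Lemma 6 shows that $P\in\mathcal R^T(x)$. ∎

### 5.3 Part (d)

If comparison holds, part (a) gives $\overline S\le\underline S$, and hence equality.

Conversely, assume equality. Let $u$ be a subsolution and $v$ a supersolution with $u(0,\cdot)\le v(0,\cdot)$. By Hahn's insertion theorem, some $\psi\in C_b$ lies between these initial values. Then
$$u\le\overline S\psi=\underline S\psi\le v.$$
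In this case $S\psi$ is both usc and lsc. Section 4 shows that $S=\overline S$ is a semigroup with generator $G$. Uniqueness follows from (b). ∎

## 6. Pathwise uniqueness implies comparison

### 6.1 Proof of Theorem 2

We need a form of the Crandall–Ishii lemma with actual test functions. The idea of using such a form for non-local operators is from [DFKN].

We use Alexandrov's theorem and Jensen's lemma [Je, Lemma 3.10]. The latter states the following. Suppose a Lipschitz semiconvex function $W$ on a closed ball has a maximum larger than its boundary values. Then, for every $\delta'>0$, the points at which $W(z)-p\cdot z$ is maximal over the ball for some $|p|\le\delta'$ form a set of positive measure.

**Lemma 8.** *Let $u_1,u_2$ be bounded and usc on $\mathbb R^m$, and let $\Phi\in C_b^\infty(\mathbb R^{2m})$. Suppose $u_1\oplus u_2-\Phi$ has a global maximum at $\bar z$. Then there are $z_n=(z_n^1,z_n^2)\to\bar z$ and $\phi^1_n,\phi^2_n,\Phi_n\in C_b^\infty$ such that:*

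* *$\|\Phi_n-\Phi\|_{C^2}\to0$;*
* *$u_i-\phi^i_n$ has a global maximum at $z_n^i$, for $i=1,2$;*
* *$\phi^1_n\oplus\phi^2_n-\Phi_n$ has a global maximum at $z_n$.*

*Proof.* Fix $\delta>0$ and put $\Phi'=\Phi+\delta q(\cdot-\bar z)$. The sup-convolutions
$$u_i^\epsilon(y)=\max_z\big[u_i(z)-|z-y|^2/\epsilon\big]$$
are bounded, Lipschitz and semiconvex. Their maximizers satisfy $|z-y|\le C\sqrt\epsilon$.

Take $\epsilon$ so small that $C\sqrt\epsilon\le\delta$ and that the supremum of $u_1^\epsilon\oplus u_2^\epsilon-\Phi'$ outside $B_\delta(\bar z)$ is less than its value at $\bar z$. Apply Jensen's lemma with very small $\delta'$, and cut off the linear term outside the ball. With Alexandrov's theorem, we obtain $\Phi''$ and $y=(y^1,y^2)\in B_\delta(\bar z)$ such that:

* $\|\Phi''-\Phi'\|_{C^2}\le\delta$;
* $u_1^\epsilon\oplus u_2^\epsilon-\Phi''$ has a global maximum at $y$;
* each $u_i^\epsilon$ has a second-order expansion at $y^i$.

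Put $q_i=q(\cdot-y^i)$. There are $\varphi_i\in C_b^\infty$ with
$$u_i^\epsilon\le\varphi_i\le u_i^\epsilon+\delta q_i.$$
Indeed, near $y^i$ take the Taylor polynomial plus $\delta q_i/2$. Away from $y^i$ take a fine mollification of $u_i^\epsilon+\delta q_i/2$. Join the two with a cutoff.

With $\Phi'''=\Phi''+\delta(q_1\oplus q_2)$, the function $\varphi_1\oplus\varphi_2-\Phi'''$ has a global maximum at $y$. Let $z^i$ be a maximizer in the definition of $u_i^\epsilon(y^i)$. Then
$$u_i(\cdot+z^i-y^i)-|z^i-y^i|^2/\epsilon\le\varphi_i,$$
with equality at $y^i$. Translate $\varphi_1,\varphi_2,\Phi'''$ by $z-y$. Since $\Phi\in C_b^3$, the translate of $\Phi'''$ is within $C\delta$ of $\Phi$ in $C^2$. Now take $\delta=1/n$. ∎

*Proof of Theorem 2.* We first check that any coupling satisfies (A1) and (A2). The marginals of $\hat\theta_f(x,y)$ are $\theta_f(x)$ and $\theta_f(y)$. Hence $\hat\theta_f$ is locally bounded, uniformly in $f$, and $V\oplus V$ is a Lyapunov function. If $\Phi$ is supported in $B_R\times B_R$ and $|x|>2R$, then $|\hat L_f\Phi(x,y)|\le\|\Phi\|\,G\chi_R(x)$. The same holds in $y$. So Lemma 7 applies to $\hat G$.

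Let $u$ be a subsolution and $v$ a supersolution with $u(0,\cdot)\le v(0,\cdot)$. Suppose that $(u-v)(t_0,x_0)=4\delta>0$.

The usc function $\Psi(x,y)=u(0,x)-v(0,y)$ is nonpositive on the diagonal. By pathwise uniqueness and Lemma 7, there is $w\in C_b^\infty$ with
$$\partial_tw\ge\hat Gw\quad(t\ge0),\qquad w(0,\cdot)\ge\Psi,\qquad w(t_0,x_0,x_0)\le\delta,$$
and with $w\ge\|u\|+\|v\|$ outside a compact subset of $\{t\ge0\}$. Put
$$\Phi(t,x,s,y)=w(t,x,y)+\delta\arctan t+k\,q(t-s).$$
For $t\ge0$ we have
$$(\partial_t+\partial_s)\Phi-\hat G\Phi\ge\delta/(1+t^2).\tag{13}$$

For large $k$, the function $u(t,x)-v(s,y)-\Phi$ attains a maximum of at least $\delta$ on $H\times H$. The maximizers stay bounded, and $t-s\to0$ as $k\to\infty$. Since $w(0,\cdot)\ge\Psi$, upper semicontinuity forces $t,s>0$ for large $k$. Fix such a $k$.

Extend $u$ and $-v$ to negative times by a sufficiently negative constant, and apply Lemma 8. At $z_n$, the viscosity inequalities read
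$$\partial_t\phi^1_n\le\sup_fL_f\phi^1_n,\qquad\partial_s\phi^2_n\le\inf_fL_f\phi^2_n.$$
Adding them and using the maximum principle gives, at $z_n$,
$$(\partial_t+\partial_s)\Phi_n=\partial_t\phi_n^1+\partial_s\phi_n^2\le\hat G(\phi^1_n\oplus\phi^2_n)\le\hat G\Phi_n.$$
By (3), this contradicts (13) for large $n$. ∎

### 6.2 Proof of Corollary 3

We use the synchronous coupling. It has the form (2), with drift $(\beta_f(x),\beta_f(y))$, with $\sigma_f(x)$ and $\sigma_f(y)$ stacked, and with jumps $(k_f(x,z),k_f(y,z))$. Write $\hat L_f=\hat L^0_f+\hat L^1_f$, where $\hat L_f^1$ is the integral over $Z_1$.

Fix $n$, and choose $R$ with $\eta_n=1$ outside $B_R$. For small $\delta>0$ we construct a smooth function $N$ of $\xi=x-y$ such that
$$N(0)=\delta,\qquad N\ge\delta\vee|\xi|,\qquad\hat L^0_fN\le3\rho(N)\ \text{ on }B_R\times B_R.\tag{14}$$
On the diagonal $\hat L_f^0N=0$, so we only consider $r>0$.

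*Case (O).* Take $N=\sqrt{\delta^2+|\xi|^2}$. Then $\nabla N=\xi/N$ and $\nabla^2N\le \mathrm{Id}/N$. The jump integrand is at most $(|\Delta k|^2/2N)\wedge2|\Delta k|$. Thus $\hat L^0_fN\le2\rho(r)$, which gives (14).

*Case (YW).* We follow [YW, FL]. We may assume $\rho(s)\ge2C_Rs$. Indeed, by dyadic condensation, replacing $\rho(s)$ by $\rho(s)\vee2C_Rs$ keeps the integral divergent.

Choose $\epsilon>0$ with $\epsilon C_R\le\rho(\delta)$. Take $N$ even and convex with $N(0)=\delta$, with $N''$ supported in $\{0<|\xi|<\delta\}$, and with
$$\int_0^\delta N''=1,\qquad N''(\xi)\le\epsilon/|\xi|.$$
The sign condition gives $|\xi+s\Delta k|\ge(1-s)r$ for $s\in[0,1]$. By Taylor's formula, the jump integrand is at most $(\epsilon|\Delta k|^2/r)\wedge2|\Delta k|$. Hence $\hat L_f^0N\le\rho(r)+\epsilon C_R+2C_Rr$, which gives (14).

*Conclusion.* Choose a smooth nonincreasing $\pi$ on $(0,\infty)$ with $0\le\pi\le1/\rho$, $\pi=0$ on $[1,\infty)$, and $\int_0^1\pi=\infty$. For example, take a smooth average of $(1_{(0,1)}/\rho)(\lambda s)$ over $\lambda\in[1,2]$. Put
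$$I_\delta=\int_\delta^1\pi,\qquad\Phi_\delta(\xi)=I_\delta^{-1}\int_\delta^{N(\xi)}\pi .$$
Then $0\le\Phi_\delta\le1$, $\Phi_\delta(0)=0$, and $\Phi_\delta\to1_{\{\xi\ne0\}}$ as $\delta\to0$. By (4) and (14), on $B_R\times B_R$,
$$\hat L_f\Phi_\delta\le3/I_\delta+\big(\bar m\wedge C_\delta\,\omega(r)\big).$$
The function $\Psi=\Gamma\big(\Phi_\delta(x-y)+2\eta_n(x)+2\eta_n(y)\big)$ belongs to $\mathcal D(\mathbb R^{2d})$. By (4) and (6), it satisfies everywhere
$$(\hat G\Psi)^*\le3/I_\delta+4c/n+\bar m\,1_{\{x\ne y\}}.$$
Apply the supermartingale inequality for $\Psi$ to a relaxed solution started on the diagonal. Let $\delta\to0$ and then $n\to\infty$. Since $\Gamma(1)\ge1/2$,
$$P(X_t\ne Y_t)\le2\bar m\int_0^tP(X_s\ne Y_s)\,ds.$$
Gronwall's lemma gives pathwise uniqueness. Theorems 2 and 1(d) finish the proof. ∎

### 6.3 The theorem of Criens and Niemann is a special case

Assume [CN, Condition 3.5]. Local boundedness of the triplets is immediate, and (A3) follows from [CN, Lemma 4.7].

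Symbols satisfy $|\mathfrak q_f(x,\xi/r)|\le2(1+|\xi|^2)\sup_{|\zeta|\le1/r}|\mathfrak q_f(x,\zeta)|$. With $\varepsilon(r)$ from (1), Fourier inversion therefore gives
$$\big|L_f[\phi((\cdot-y)/r)](x)\big|\le C_\phi\,\varepsilon(r)\qquad(\phi\in C_c^\infty,\ |x|\le r).$$
Taking $y=x$, $r=|x|$ and $\phi=\chi_{1/4}$ yields $\nu_f(x,\{|z|\ge|x|/2\})\le C\varepsilon(|x|)$. This proves (A1).

Taking $y=0$ yields $L_f(1-\chi_{r/2})\le C\varepsilon(r)$ on $B_r$. Outside $B_r$ the left side is nonpositive. Hence $V=1+\sum_n(1-\chi_{r_n/2})$ satisfies (A2) whenever $r_n\to\infty$ and $\sum_n\varepsilon(r_n)<\infty$.

Finally, let $\gamma$ and $\tilde b$ be the dominating function and the modified drift of that condition. Then (2) and (O) hold with $Z_0=\{\gamma\le1\}$, $\beta=\tilde b$ and $\rho(s)=Cs$. The modulus $\omega$ exists because
$$\int_{Z_1}(|\Delta k|\wedge1)\,dm_f\le\bar mAr+\sup_fm_f(\gamma>A),$$
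and the last term tends to zero as $A\to\infty$.

## 7. Proof of Theorem 4

A small modulation of the jump rate at length scale $1/\lambda$ biases the distribution of $\cos(\lambda x_1)$. Averaging over a long block of frequencies detects the sign of this bias. We let each block take its sign from the next finer block. The modulations tend to zero, so the kernel is continuous, but either sign can be imposed from arbitrarily fine scales.

The majority mechanism is modelled on Bramson and Kalikow's example for $g$-measures [BK]. Oscillations at successively smaller jump lengths are also used in [JX], to disprove integral ABP estimates.

### 7.1 Parameters

Put
$$\epsilon_j=(\epsilon\wedge\tfrac12)2^{-j},\qquad\delta_1=\tfrac14,\qquad\delta_{j+1}=\frac{\epsilon_j^2\delta_j}{64},\qquad N_j=\lceil1/\delta_{j+1}\rceil.$$
Split $\{1,2,\dots\}$ into consecutive blocks $I_j$ with $|I_j|=N_j$.

Let $\ell_k\ge4$ be constants fixed below. Set $\lambda_0=1$ and choose $\lambda_k\ge\ell_k\lambda_{k-1}$ so large that the intervals
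$$W_k=\big[(\ell_k\lambda_k)^{-1},\ \ell_k/\lambda_k\big]$$
are disjoint, lie in $(0,1)$ and decrease to $0$. For $k\in I_j$ and a sign $s\in\{-1,1\}$, define
$$e_k(x)=\cos(\lambda_kx_1),\qquad D_k=e_k-s\epsilon_j/2,$$
$$p_k=(1+s\epsilon_je_k)D_k=(1-\epsilon_j^2/2)\cos(\lambda_kx_1)+\tfrac{s\epsilon_j}2\cos(2\lambda_kx_1),$$
$$u_k=(1-\epsilon_j^2/2)\lambda_k^{-\alpha}\cos(\lambda_kx_1)+\tfrac{s\epsilon_j}2(2\lambda_k)^{-\alpha}\cos(2\lambda_kx_1).$$

**Claim.** *For $k\in I_j$, the constant $\ell_k$ can be chosen, depending only on $j,d,\alpha,\epsilon$, so that the following holds. Let $0\le\tilde\kappa\le2$ be any Borel kernel with $\tilde\kappa(x,r)=a(x)$ for $r\in W_k$. Then, for both signs and all $l<k$ in $I_j$,*
$$\big\|L^{\tilde\kappa}(u_kD_l)+a\,p_kD_l\big\|+2\|u_kD_l\|\le1/N_j.\tag{15}$$

*Proof.* For $\xi>0$, scaling gives
$$L^{\tilde\kappa}\cos(\xi x_1)=-\xi^\alpha\cos(\xi x_1)\int\tilde\kappa(x,|y|/\xi)\,\frac{c_{d,\alpha}(1-\cos y_1)}{|y|^{d+\alpha}}\,dy.$$
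The weight in this integral is a fixed probability density.

Suppose $i\in\{1,2\}$ and $|\xi-i\lambda_k|\le\lambda_{k-1}$. Then $|\xi/(i\lambda_k)-1|\le1/\ell_k$, and $\tilde\kappa(x,|y|/\xi)=a(x)$ for $3/\ell_k\le|y|\le\ell_k/2$. Hence
$$(i\lambda_k)^{-\alpha}L^{\tilde\kappa}\cos(\xi x_1)+a(x)\cos(\xi x_1)\longrightarrow0\qquad(\ell_k\to\infty),$$
uniformly in all other data.

The function $\cos(i\lambda_kx_1)D_l$ is a combination of three such cosines with bounded coefficients. So the first term in (15) tends to zero as $\ell_k\to\infty$. The second does too, because $\|u_kD_l\|\le2\ell_k^{-\alpha}$. ∎

### 7.2 The kernel

Let $\vartheta:\mathbb R\to[-1,1]$ be smooth and odd, with $\vartheta=1$ on $[1,\infty)$. Put
$$A_j=\frac1{N_j}\sum_{k\in I_j}e_k,\qquad M_j=\vartheta(4A_j/\epsilon_j).$$
These functions do not depend on $s$. Choose $\zeta_k\in C_c^\infty((0,1);[0,1])$ with disjoint supports and $\zeta_k=1$ on $W_k$. Define
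$$\kappa(x,r)=1+\sum_{j\ge1}\sum_{k\in I_j}\zeta_k(r)\Big(\frac1{1+\epsilon_jM_{j+1}(x)e_k(x)}-1\Big).$$
The $j$-th block is Lipschitz and bounded by $2\epsilon_j$, and the blocks have disjoint supports. So $\kappa$ is uniformly continuous, $|\kappa-1|\le\epsilon\wedge\frac12$, and $\kappa(x,0)=1$.

Define $\kappa^{n,s}$ by keeping only the blocks $j\le n$ and replacing $M_{n+1}$ by the constant $s$. For **both** signs, $\kappa^{n,s}\to\kappa$ uniformly.

The operator $L^{n,s}:=L^{\kappa^{n,s}}$ satisfies the maximum principle. It differs from $-(-\Delta)^{\alpha/2}$ by an operator that is bounded on $C_0$ and on $C_0^2$. It therefore generates a Feller semigroup $P^{n,s}$ that preserves $C_0^2$.

The jump measures are symmetric and dominated by twice the stable measure. Hence the processes are conservative, and the laws of $X_t-X_0$ are tight, uniformly in $n$, in the starting point and in bounded $t$. Dynkin's formula holds on $C_b^2$.

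### 7.3 The sign propagates to the first block

Fix $n$, $s$ and $x$. Let $\mu$ be the probability measure
$$\mu(g)=\int_0^\infty e^{-t}P^{n,s}_tg(x)\,dt.$$
Dynkin's formula gives
$$|\mu(L^{n,s}\phi)|=|\mu(\phi)-\phi(x)|\le2\|\phi\|\qquad(\phi\in C_b^2).\tag{16}$$
In this subsection $M_{n+1}$ stands for the constant $s$. Put $\pi_j=\mu(M_j\ne s)$, so that $\pi_{n+1}=0$. We show $\pi_j\le\delta_j$ by downward induction.

Let $j\le n$, assume $\pi_{j+1}\le\delta_{j+1}$, and take $l<k$ in $I_j$. On $W_k$ the kernel equals $a_k=(1+\epsilon_jM_{j+1}e_k)^{-1}$. By (15) and (16),
$$|\mu(a_kp_kD_l)|\le1/N_j.$$
On $\{M_{j+1}=s\}$ we have $a_kp_k=D_k$. Elsewhere, since $\epsilon_j\le1/4$,
$$|(a_kp_k-D_k)D_l|\le\Big(\frac98\Big)^2\frac{2\epsilon_j}{1-\epsilon_j}<1.$$
Thus $|\mu(D_kD_l)|\le1/N_j+\pi_{j+1}$. Since $D_k^2\le2$,
$$\mu\big((A_j-s\epsilon_j/2)^2\big)=\frac1{N_j^2}\sum_{k,l\in I_j}\mu(D_kD_l)\le\frac3{N_j}+\pi_{j+1}\le4\delta_{j+1}.$$
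If $M_j\ne s$, then $sA_j<\epsilon_j/4$, and so $|A_j-s\epsilon_j/2|>\epsilon_j/4$. Chebyshev's inequality gives
$$\pi_j\le64\,\delta_{j+1}/\epsilon_j^2=\delta_j.$$
This completes the induction. In particular $\pi_1\le1/4$, and therefore
$$s\int_0^\infty e^{-t}P^{n,s}_tM_1(x)\,dt\ge\tfrac12\qquad\text{for all }n\ge1,\ s=\pm1,\ x\in\mathbb R^d.\tag{17}$$

### 7.4 The two semigroups

We use the Hölder estimate [CS, Theorem 12.1]. If $u\in C_b^2$ and $\frac12\le\tilde\kappa\le2$, then
$$\|u\|_{C^\gamma}\le C\big(\|u\|+\|L^{\tilde\kappa}u\|\big),$$
where $C$ and $\gamma>0$ depend only on $d$ and $\alpha$.

For $\phi\in C_c^\infty$, the function $u=P^{n,s}_t\phi$ satisfies
$$\|\partial_tu\|=\|L^{n,s}u\|\le\|L^{n,s}\phi\|\le C_\phi.$$
These functions are therefore equicontinuous in $(t,x)$. By Arzelà–Ascoli and uniform tightness, there is a subsequence along which $P^{n,s}_t\psi(x)$ converges locally uniformly in $(t,x)$, for every $\psi\in C_b$ and both signs. Call the limit $P^s_t\psi(x)$.

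Uniform tightness also shows that $P^s$ is a semigroup of probability kernels preserving $C_b$ and $C_0$. For $\phi\in C_b^2$ we have $L^{n,s}\phi\to L^\kappa\phi$ uniformly, so
$$P^s_t\phi-\phi=\int_0^tP^s_rL^\kappa\phi\,dr.$$
Thus $P^+$ and $P^-$ are conservative Feller semigroups with generator $L^\kappa$ on $C_c^\infty$. Their processes solve the martingale problem for $(L^\kappa,C_b^2)$. By (17), for every $x$,
$$\int_0^\infty e^{-t}P^+_tM_1(x)\,dt\ge\tfrac12,\qquad\int_0^\infty e^{-t}P^-_tM_1(x)\,dt\le-\tfrac12 .$$
The two laws therefore differ from every starting point. ∎
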